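\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\CP}{{\mathbb C}{\mathbb P}}
\newcommand{\bCP}{\overline{{\mathbb C}{\mathbb P}^2}}
\newcommand{\s}{{\mathbb S}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\E}{{\mathcal E}}

\begin{document}
\title[$G$-minimality in three categories]{Symplectic, smooth and topological $G$-minimality of four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
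We prove that a symplectic action of any finite group $G$ on a closed four-manifold is symplectically minimal if and only if it is smoothly minimal. This answers a question of Chen and of Chen, Li and Wu. On a rational or ruled manifold, a minimal action does not even admit an invariant collection of disjoint locally flat $(-1)$-spheres. Local flatness can be dropped as well, except when $G=\Z_n$ acts on $\CP^2\# N\bCP$ with $8\mid n$, $N\equiv 2+n/2 \pmod n$ and $N\geq 10$. For each such pair $(n,N)$ we construct a minimal action with an invariant piecewise linear $(-1)$-sphere. We also answer Chen's questions on piecewise linear spheres and equivariant splittings of $\CP^2\#\bCP$, and we show that the topological and smooth classifications of $G$-Hirzebruch surfaces coincide for every finite cyclic group.
\end{abstract}

\maketitle

\section{Introduction}

A four-manifold is minimal if it contains no $(-1)$-sphere, that is, no embedded two-sphere of self-intersection $-1$. For a symplectic four-manifold it makes no difference whether the sphere is required to be symplectic or only smooth (cf. \cite{T,LL,Li}). This paper proves the corresponding statement in the presence of a finite group of symmetries.

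Let a finite group $G$ act effectively and symplectically on a closed, connected symplectic four-manifold $(X,\omega)$ with canonical class $K$. A {\it topological $(-1)$-sphere} is the image $C$ of a continuous injection $\s^2\rightarrow X$ with $C^2=-1$; it may be wild. An {\it invariant system} is a nonempty finite collection of disjoint $(-1)$-spheres which is permuted by $G$. Following Chen \cite{C}, we call $X$ {\it minimal} as a symplectic, smooth, or topological $G$-manifold if it has no invariant system of symplectic, smooth, or locally linear $(-1)$-spheres respectively. Here a locally linear sphere is one which has flattening charts that are equivariant for the isotropy groups, so it is in particular locally flat. In \cite{C} the spheres are also assumed to be oriented compatibly with the action. This is no restriction: $K\cdot C$ is odd, so $G$ preserves the orientations defined by $K\cdot C<0$.

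Chen asked whether symplectic and smooth $G$-minimality agree. He proved that they do when $X$ is neither rational nor ruled, when $G$ is cyclic and $X=\CP^2\#\bCP$, and when $G$ is cyclic and $X$ is a minimal complex rational $G$-surface (\cite{C}, Theorems 1.0, 1.2 and 1.5). For $\Z_n$-actions on $\CP^2\#\bCP$ he obtained the agreement with topological $G$-minimality as well, provided that $n=2$ or $n$ is odd (\cite{C}, Theorem 1.1), and he left the other even orders open. Chen, Li and Wu \cite{CLW} later described the minimal symplectic actions of arbitrary finite groups on $\CP^2\# N\bCP$, $N\geq 2$, and showed that minimality does not depend on the invariant symplectic form. They recorded as open the question whether it implies smooth $G$-minimality. Our main theorem settles these questions.

\begin{theorem}\label{t:main}
Let a finite group $G$ act symplectically on a closed symplectic four-manifold $X$. Then $X$ is minimal as a symplectic $G$-manifold if and only if it is minimal as a smooth $G$-manifold. If $X$ is rational or ruled, these conditions hold if and only if $X$ has no invariant system of locally flat $(-1)$-spheres; in particular, they are equivalent to minimality as a topological $G$-manifold.
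\end{theorem}

The second assertion does not extend to all symplectic four-manifolds, even for the trivial group. A quintic surface is minimal, but by Freedman \cite{Fr} it is homeomorphic to a connected sum of copies of $\CP^2$ and $\bCP$.

The remaining hypothesis, local flatness, is needed only rarely, and we determine exactly when.

\begin{theorem}\label{t:wild}
Let $X$ be a rational or ruled minimal symplectic $G$-manifold which has an invariant system of topological $(-1)$-spheres. Then the system consists of one sphere, this sphere is not locally flat, $G$ is cyclic of some order $n$, and $X=\CP^2\# N\bCP$, where
\begin{equation}\label{e:nN}
n\equiv 0 \pmod 8,\qquad N\equiv 2+\frac n2 \pmod n,\qquad N\geq 10.
\end{equation}
Conversely, for every $(n,N)$ satisfying \eqref{e:nN} there is a minimal symplectic $\Z_n$-action on $\CP^2\# N\bCP$ with an invariant piecewise linear $(-1)$-sphere.
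\end{theorem}

In the examples the action is holomorphic and the sphere is a rational curve with a single cusp.

For $\CP^2\#\bCP$ we prove a more precise result. It removes from Theorems 1.1 and 1.2 of \cite{C} all assumptions on the group and on the regularity of the sphere.

\begin{theorem}\label{t:F1}
For a symplectic action of a finite group $G$ on $X=\CP^2\#\bCP$, the following are equivalent.
\begin{itemize}
\item[(1)] There is an invariant topological $(-1)$-sphere.
\item[(2)] A smoothly embedded integral homology three-sphere splits $X$ into invariant pieces $X_+,X_-$ with $b_2(X_\pm)=1$.
\item[(3)] For a generic $G$-invariant $\omega$-compatible almost complex structure $J$, there is an invariant $J$-holomorphic $(-1)$-sphere.
\end{itemize}
\end{theorem}

Question 1.3 of \cite{C} asks whether a symplectic $\Z_n$-action on $\CP^2\#\bCP$ always has an invariant piecewise linear $(-1)$-sphere, a splitting as in (2), or such a splitting along a hypersurface of contact type. By Theorem \ref{t:F1}, a minimal action has none of these, and minimal actions exist for every $n\geq 2$ (see Example \ref{x:min}).

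Next we turn to holomorphic actions. For $G=\Z_n$, a {\it $G$-Hirzebruch surface} is a Hirzebruch surface $F_r$ with a homologically trivial holomorphic $G$-action. As in \cite{C}, it is denoted by $F_r(a,b)$, where $a$ and $b$ are the rotation numbers of a fixed generator, along the section and along the fiber, at a fixed point of the invariant section of self-intersection $-r$. Our results give the following equivariant analog of a theorem of Hamilton and Kotschick \cite{HK}.

\begin{corollary}\label{c:kahler}
Let $X$ be a compact K\"ahler surface with an effective holomorphic action of a finite group $G$, which is minimal as a complex $G$-surface. Then $X$ fails to be minimal as a smooth $G$-manifold if and only if $X=F_r$ with $r\geq 3$ odd, $G$ acts effectively on the negative section, and
\begin{equation}\label{e:star}
r\equiv \pm1 \quad\mbox{or}\quad r+2b\equiv\pm 1 \pmod{2n}.
\end{equation}
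Here $n$ and $b$ are defined as follows: such a $G$ is either $\Z_n$ or dihedral of order $2n$ with $n\geq 3$ odd, and $X=F_r(1,b)$ for a suitable generator of $\Z_n\subset G$.
\end{corollary}

Chen classified $G$-Hirzebruch surfaces up to orientation-preserving equivariant diffeomorphism, using equivariant Gromov--Taubes invariants (\cite{C}, Theorem 1.4). He showed that two of them are equivalent exactly when they are related by a {\it standard} diffeomorphism, which is a composition of maps of six explicit types (recalled in Section 5). The topological classification was known to give the same answer for pseudo-free actions, by work of Wilczy\'nski, and the general case was left open (see \cite{C}, \S1). We settle it.

\begin{theorem}\label{t:class}
Let $G=\Z_n$. If there is an orientation-preserving equivariant homeomorphism between two $G$-Hirzebruch surfaces, then there is a standard equivariant diffeomorphism between them.
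\end{theorem}

By Chiang and Kessler \cite{CK}, every homologically trivial symplectic cyclic action on $\s^2\times\s^2$ or $\CP^2\#\bCP$ is that of a $G$-Hirzebruch surface, so Theorem \ref{t:class} applies to all such actions.

We now comment on the proofs. On $\CP^2\#\bCP$ we keep the framework of \cite{C}, namely an invariant $J$-holomorphic ruling and a dimension count for its negative section. We replace the Seiberg--Witten index computations and local intersection arguments of that paper by a mod $n$ homology class $\delta(p,q)$, attached to two fixed points $p,q$ through the weights of equivariant line bundles. This class is a topological invariant, and it can be computed from any continuous equivariant map of a sphere. On the larger rational surfaces, the structure theorem of \cite{CLW} reduces the problem to conic bundles. There a lattice computation leaves one possible homology class, and the action of $G$ on the sphere forces \eqref{e:nN}. The sphere then has intersection number at least $3$ with the fixed curve of an involution, but meets that curve in at most two points. We show that a locally flat sphere cannot do this.

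Section 2 contains the topological lemmas. Theorem \ref{t:F1} is proved in Section 3, conic bundles are treated in Section 4, and Theorem \ref{t:class} is proved in Section 5. In Section 6 we deal with irrational ruled manifolds and complete the proofs of Theorems \ref{t:main} and \ref{t:wild} and Corollary \ref{c:kahler}. We use the same symbol for an oriented surface, its homology class and the Poincar\'e dual class.

\section{Preliminary lemmas}

Two standard facts will be used freely. First, a finite group of orientation-preserving homeomorphisms of $\s^2$ is topologically conjugate to a subgroup of $SO(3)$ (Ker\'ekj\'art\'o's theorem, cf. \cite{Ko}). Second, if $J$ is $G$-invariant and $1\neq h\in G$, the fixed-point set $X^h$ is a disjoint union of points and embedded $J$-holomorphic curves. By invariance of domain, a topological sphere contained in $X^h$ is one of these curves.

Let $g$ be a homeomorphism of a space $Y$ with $g^n=1$, and put $\zeta=\exp(2\pi i/n)$. An {\it equivariant line bundle} is a complex line bundle $L$ on $Y$ with a lift of $g$ whose $n$-th power is the identity. Over a fixed point $p$ the lift is multiplication by $\zeta^{w_p(L)}$, which defines the {\it weight} $w_p(L)\in\Z_n$. For example, in the smooth setting a properly embedded codimension two submanifold $D$, which is invariant together with a co-orientation, determines an equivariant line bundle $\cO(D)$. Its weight is the normal rotation number at fixed points on $D$, and is $0$ at all other fixed points.

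The next lemma is well known (compare \cite{Ba} for smooth actions of prime order). We include a proof to make clear that only continuity is used.

\begin{lemma}\label{l:weights}
Let $Y$ be a compact connected manifold, possibly with boundary, with $H^1(Y;\Z)=0$.
\begin{itemize}
\item[(1)] Every $g$-invariant class in $H^2(Y;\Z)$ is the first Chern class of an equivariant line bundle.
\item[(2)] For fixed points $p,q$, the difference $w_p(L)-w_q(L)$ depends only on $c_1(L)$.
\item[(3)] If $Y=\CP^1$ and $g(z)=\zeta^kz$, then $w_0(L)-w_\infty(L)=k\deg L$.
\end{itemize}
\end{lemma}

\begin{proof}
Every continuous map $Y\rightarrow\s^1$ has the form $\exp(2\pi i\psi)$ with $\psi$ real and continuous.

(1) Choose any unitary lift $\tilde g$ of $g$, and write $\tilde g^n=\exp(2\pi i\psi)$. The function $\psi\circ g-\psi$ is integer-valued, hence constant, hence zero since $g^n=1$. So $\exp(-2\pi i\psi/n)\tilde g$ is a lift whose $n$-th power is the identity.

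(2) It suffices to treat $c_1(L)=0$. In a unitary trivialization for an invariant metric, the lift is given by a function $\exp(2\pi i\psi)$. The sum $\sum_{j=0}^{n-1}\psi\circ g^j$ is integer-valued, hence a constant $c$. At every fixed point $\psi=c/n$, so every weight equals $c$.

(3) This holds for the powers of $\cO(\{0\})$, hence for all $L$ by (2).
\end{proof}

Suppose now that $X$ is a closed, simply connected, oriented four-manifold on which $g$ acts trivially in homology. For $A\in H^2(X;\Z)$, let $L_A$ be an equivariant line bundle with $c_1(L_A)=A$. By Lemma \ref{l:weights} and Poincar\'e duality, two fixed points $p,q$ determine a class $\delta(p,q)\in H_2(X;\Z_n)$ such that
$$
A\cdot\delta(p,q)=w_p(L_A)-w_q(L_A)\quad\mbox{for all } A.
$$
This class depends only on the components of $X^g$ containing $p$ and $q$, it is natural under equivariant homeomorphisms, and $\delta(p,q)+\delta(q,q')=\delta(p,q')$. If $u:\CP^1\rightarrow X$ is continuous and $u(\zeta^kz)=g(u(z))$, then Lemma \ref{l:weights}(3) gives
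\begin{equation}\label{e:sphere}
\delta(u(0),u(\infty))=k\,u_*[\CP^1].
\end{equation}

We compute $\delta$ for ruled surfaces. Let $X$ be an almost complex four-manifold fibered over $\s^2$ by holomorphic spheres of class $F$, with a holomorphic section $E_0$ of self-intersection $-r$. Let $g$ be an automorphism of order $n\geq 2$ which preserves the fibration and $E_0$. Denote by $x_{00},x_{10}$ the poles of the rotation $g|_{E_0}$, by $F_i$ the fiber through $x_{i0}$, and by $x_{i1}$ the other pole of $g|_{F_i}$. (For a trivial rotation any two points serve as poles.) Let $a,b$ be the rotation numbers at $x_{00}$ along $E_0$ and $F_0$ respectively. By Lemma \ref{l:weights}(3), applied to the normal bundle of $E_0$, the rotation number at $x_{10}$ along $F_1$ is $b+ra$. Hence \eqref{e:sphere} gives
\begin{equation}\label{e:table}
\delta(x_{00},x_{10})=aE_0,\qquad \delta(x_{00},x_{01})=bF,\qquad \delta(x_{10},x_{11})=(b+ra)F.
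\end{equation}
If $a\neq 0$, then $X^g\subset F_0\cup F_1$. If $a=0$, then $g$ has exactly two fixed points on each fiber, so $X^g$ is the disjoint union of $E_0$ and a second section $E_1$, and $E_1^2=r$. In both cases every component of $X^g$ contains one of the $x_{ij}$.

A class in $H_2(X;\Z_n)$ whose product with $F$ is $1$ has the form $E_0+jF$ with $j\in\Z_n$. Its {\it square} $2j-r$ is well defined in $\Z_{2n}$, as the self-intersection of any integral lift $A$ with $A\cdot F=1$. The square determines the class.

\begin{lemma}\label{l:delta}
In this situation, the numbers $F\cdot\delta(p,q)$, $p,q\in X^g$, form the set $\{0,\pm a\}$. If $a=1$, the values of $\delta$ with $F\cdot\delta=1$ are the classes $\delta(x_{0i},x_{1j})$, and their squares form the set
$$
S(r,b)=\{\pm r,\ \pm(r+2b)\}\subset\Z_{2n}.
$$
\end{lemma}

\begin{proof}
This follows from \eqref{e:table} and additivity. For $a=1$, the four classes $\delta(x_{0i},x_{1j})$ are $E_0$, $E_0+rF$, $E_0-bF$ and $E_0+(b+r)F$.
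\end{proof}

The last lemma of this section is the only place where local flatness is used. It is a local version of the fact that a periodic unknot links its axis once (cf. Murasugi \cite{Mu}). The flattening chart is not assumed to be equivariant.

\begin{lemma}\label{l:flat}
Let $\tau$ be an orientation-preserving smooth involution of an oriented four-manifold, and let $\Sigma$ be an oriented surface in its fixed-point set. Let $C$ be a closed, oriented, topologically embedded surface which is preserved by $\tau$ together with its orientation. If $q$ is an isolated point of $C\cap\Sigma$ and $C$ is locally flat at $q$, then the local intersection number $\lambda$ of $C$ and $\Sigma$ at $q$ is $\pm1$.
\end{lemma}

\begin{proof}
Choose a neighborhood $V$ of $q$ with $(V,V\cap C)\cong(\R^4,\R^2)$ and $V\cap C\cap\Sigma=\{q\}$. For $U\subset V$, let $\tilde U$ be the preimage of $U\setminus C$ in the infinite cyclic cover of $V\setminus C$. Choose open balls $B_2\subset B_1\subset B_0\subset V$ centered at $q$ in a chart linearizing $\tau$, such that $B_{i+1}\subset V_i\subset B_i$ for some round balls $V_i$ about $q$ in the chart $V$. Each $\tilde B_i$ is connected and each $\tilde V_i$ is contractible. In particular the inclusions $\tilde B_{i+1}\subset\tilde B_i$ are null-homotopic.

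The cover $\tilde B_0$ is defined by the linking number with $C$ in $B_0$, which is $\tau$-invariant. So $\tau$ has a lift $\tilde\tau$ which commutes with the deck transformations. Let $\Sigma^*$ be the punctured disc $(\Sigma\cap B_0)\setminus\{q\}$, and choose $\tilde\tau$ to fix one point over $\Sigma^*$. Then $\tilde\tau$ is a smooth involution which fixes the whole preimage of $\Sigma^*$. A generator of $\pi_1(\Sigma^*)$ has linking number $\pm\lambda$ with $C$, so the components of this preimage are indexed by $\Z/\lambda\Z$.

Suppose that $\lambda\neq\pm1$, and let $Z\neq Z'$ be two of these components. The equivariant line bundle $L=\cO(Z)$ on $\tilde B_0$ has weight $1\in\Z_2$ on $Z$ and weight $0$ on $Z'$. Join a point $z\in Z\cap \tilde B_2$ to a point $z'\in Z'\cap\tilde B_2$ by a path $\gamma$ in $\tilde B_2$. The loop $\gamma\cup\tilde\tau\gamma$ bounds a singular disc $\Delta$ in $\tilde B_1$. Together, $\Delta$ and $\tilde\tau\Delta$ define a map $u:\CP^1\rightarrow\tilde B_1$ which is equivariant for the half-turn and sends the poles to $z$ and $z'$. By Lemma \ref{l:weights}(3), $u^*L$ has odd degree. But $u$ is null-homotopic in $\tilde B_0$, which is a contradiction.
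\end{proof}

\section{Invariant $(-1)$-spheres in $\CP^2\#\bCP$}

In this section $X=\CP^2\#\bCP$. We assume $G\neq 1$, since for the trivial group all three statements of Theorem \ref{t:F1} hold (cf. \cite{LL,Mc}). Choose an orthogonal basis $e_0,e_1$ of $H_2(X)$ with $e_0^2=1$, $e_1^2=-1$ and $K=-3e_0+e_1$, and put $F=e_0-e_1$. Then $e_0\cdot F=e_1\cdot F=1$, and the only classes of square $\pm 1$ are $\pm e_0,\pm e_1$.

We recall the following from \cite{C}, Lemma 2.3 and the end of \S2 (see also \cite{AM}). The action is homologically trivial. For every invariant compatible $J$ there is an invariant embedded $J$-holomorphic sphere $E_0$ with $E_0^2=-r$, where $r$ is positive and odd. If $r\geq 3$, then $X$ has an invariant fibration by $J$-holomorphic spheres of class $F$, and $E_0$ is a section.

Suppose that $r\geq 3$ and that $G$ acts effectively on $E_0$. Then $G$ contains no subgroup $\Z_2\times\Z_2$. Indeed, in such a subgroup one involution would exchange the poles of another. The latter would then have equal weights on the normal bundle of $E_0$ at its two poles, and $r$ would be even by Lemma \ref{l:weights}(3). Hence $G$ is either $\Z_n$, or dihedral of order $2n$ with $n\geq3$ odd. In this situation we choose a generator $g$ of $\Z_n\subset G$ for which $a=1$, and we use the notation of Section 2. By Lemma \ref{l:delta},
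\begin{equation}\label{e:equiv}
\eqref{e:star}\mbox{ holds}\iff e_1\mbox{ is a value of }\delta\iff e_0\mbox{ is a value of }\delta.
\end{equation}

\begin{lemma}\label{l:necessary}
Let $J$ be invariant with $r\geq 3$. If (1) or (2) of Theorem \ref{t:F1} holds, then $G$ acts effectively on $E_0$ and \eqref{e:star} holds.
\end{lemma}

\begin{proof}
Assume (1), and let $C$ be an invariant topological sphere of class $e_1$. Suppose that an element $h$ of prime order acts trivially on $E_0$. Then $X^h=E_0\sqcup E_1$, and these two sections have squares $\mp r$, so $h$ does not fix $C$ pointwise. The projection of $C$ to the base therefore factors through the branched covering $C\rightarrow C/\langle h\rangle$, which has degree greater than $1$. This contradicts $C\cdot F=1$. Hence $G$ acts effectively on $E_0$.

Now $g|_C$ is conjugate to a rotation $z\mapsto\zeta^kz$, with poles $p,q$ say. We have $k\neq 0$, since $X^g\subset F_0\cup F_1$ and $C$ is not a fiber. By \eqref{e:sphere}, $\delta(p,q)=ke_1$. Taking the product with $F$ gives $k=\pm1$, by Lemma \ref{l:delta}. So $e_1$ is a value of $\delta$, and \eqref{e:star} holds.

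Assume (2), and let $Y=X_+\cap X_-$. By Mayer--Vietoris, $H_1(X_\pm)=0$ and $H_2(X)$ is the orthogonal sum of $H_2(X_+)$ and $H_2(X_-)$. We may assume that these are generated by $e_0$ and $e_1$ respectively. Suppose that an element $h$ of prime order acts trivially on $E_0$. It preserves the orientation of $Y$, so by Smith theory $Y^h$ is empty or a single circle. Thus one of the two sections in $X^h$ misses $Y$, and its class is a multiple of $e_0$ or of $e_1$. As its product with $F$ is $1$, its square is $\pm1$, contrary to $r\geq 3$. Hence $G$ acts effectively on $E_0$.

The class $e_0$ restricts to zero on $X_-$, so Lemma \ref{l:weights}(2) gives $e_0\cdot\delta(p,q)=0$ for fixed points $p,q\in X_-$. Likewise $e_1\cdot\delta(p,q)=0$ for fixed points $p,q\in X_+$. Suppose that for some $i$ all fixed points of $g$ on $F_i$ lie in $X_-$. If $k$ is the rotation number on $F_i$, then $k=e_0\cdot\delta(x_{i0},x_{i1})=0$. So $F_i$ is fixed pointwise and lies in $X_-$, although $F$ is not a multiple of $e_1$. Consequently $X_+$ contains fixed points $p\in F_0$ and $q\in F_1$. For these $F\cdot\delta(p,q)=1$ and $e_1\cdot\delta(p,q)=0$, that is, $\delta(p,q)=e_0$. Again \eqref{e:star} holds.
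\end{proof}

For cyclic $G$, the next lemma is essentially the dimension count of \cite{C}, \S3.

\begin{lemma}\label{l:generic}
For a generic invariant $J$ the following holds: if $r\geq 3$ and $G$ acts effectively on $E_0$, then \eqref{e:star} fails.
\end{lemma}

\begin{proof}
Fix a homomorphism $G\rightarrow SO(3)$ and a homology class. Consider the pairs $(u,J)$ with $J$ invariant and $u:\CP^1\rightarrow X$ an equivariant $J$-holomorphic embedding in this class. The linearization of the Cauchy--Riemann equation in both variables is surjective when all variations are allowed (\cite{MS}, Proposition 3.2.1). It commutes with $G$, so by averaging it is surjective between the $G$-invariant parts. The Sard--Smale argument of \cite{MS}, \S3.2, therefore applies to the invariant pairs. Up to conjugacy there are countably many choices of the homomorphism and the class. We obtain a residual set of invariant $J$ for which the linearized operator $D_u$ is surjective on invariant parts for every such $u$. These are the $J$ we call generic.

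For such a $J$, the operator induced by $D_u$ on the normal bundle $\nu$ of $E_0$ is also surjective on invariant parts. Its complex linear part differs from it by a term of order zero, and makes $\nu$ an equivariant holomorphic line bundle of degree $-r$. As $H^0(\nu)=0$, the real index on invariant parts is $-2\dim_\C H^1(\nu)^G$. Hence $H^1(\nu)^G=0$.

The bundle $\nu$ has charts $(z,w)$ and $(z^{-1},z^rw)$, in which $g(z,w)=(\zeta z,\zeta^bw)$. We take $0\leq b<n$. The \v{C}ech cocycles $\sigma_i$ given by $w=z^{-i}$, $1\leq i\leq r-1$, form a basis of $H^1(\nu)$, and $\sigma_i$ is $g$-invariant exactly when $n$ divides $b+i$. Suppose that $b+r>n$, and put $i=n-b$, so that $\sigma_i$ is a nonzero $g$-invariant class. If $G$ is dihedral, an element $h\notin\langle g\rangle$ acts by $(z,w)\mapsto(c/z,c'z^rw)$ for some constants $c,c'$, so $h\sigma_i$ is a multiple of $\sigma_{r-i}$. As $r$ is odd, $r-i\neq i$, and $\sigma_i+h\sigma_i$ is a nonzero $G$-invariant class. In both cases $H^1(\nu)^G\neq0$, a contradiction.

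Thus $b+r\leq n$, which gives $3\leq r\leq r+2b\leq 2n-r\leq 2n-3$. So \eqref{e:star} fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:F1}]
If (1) or (2) holds, then $r=1$ for generic $J$ by Lemmas \ref{l:necessary} and \ref{l:generic}, which is (3). Conversely, (3) implies (1), and it implies (2) with $X_-$ an invariant tubular neighborhood of the sphere.
\end{proof}

Minimality can also be decided from a single $J$ which need not be generic.

\begin{proposition}\label{p:criterion}
Let $J$ be any invariant compatible almost complex structure with $r\geq 3$. Then the conditions of Theorem \ref{t:F1} hold if and only if $G$ acts effectively on $E_0$ and \eqref{e:star} holds.
\end{proposition}

\begin{proof}
One direction is Lemma \ref{l:necessary}. For the other, let $J'$ be generic, and suppose that its sphere $E_0'$ has square at most $-3$. By \eqref{e:equiv}, $e_1$ is a value of $\delta$, and $\delta$ does not depend on the almost complex structure. Since $F\cdot e_1=1$, Lemma \ref{l:delta} shows that $g$ has rotation number $1$ at one of its poles on $E_0'$. The kernel of the action on $E_0'$ is thus a normal subgroup of $G$ which meets $\langle g\rangle$ trivially, so it is trivial. Now \eqref{e:equiv} gives \eqref{e:star} for $J'$, contradicting Lemma \ref{l:generic}. Hence (3) holds.
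\end{proof}

\begin{example}\label{x:min}
With any invariant K\"ahler form, $F_3(0,1)$ satisfies none of the conditions of Theorem \ref{t:F1}, for any $n\geq 2$. The same is true of the pseudo-free action $F_3(1,1)$ for odd $n\geq5$. So all three parts of Question 1.3 in \cite{C} have a negative answer.
\end{example}

\section{Invariant $(-1)$-spheres in $G$-conic bundles}

In this section $X=\CP^2\# N\bCP$ with $N\geq 2$. A {\it symplectic $G$-conic bundle} is a $G$-invariant genus zero Lefschetz fibration $\pi:X\rightarrow B=\s^2$, with at most one node in each fiber, whose fibers are $J$-holomorphic for some invariant compatible $J$. It has $s=N-1$ singular fibers $D_j\cup D_j'$, each a pair of $(-1)$-spheres. The fiber class $F$ is primitive, and
$$
F^2=0,\qquad K\cdot F=-2,\qquad K^2=8-s.
$$
We say that $h\in G$ {\it switches} the $j$-th singular fiber if $h(D_j)=D_j'$. If $X$ is a minimal symplectic $G$-manifold, every singular fiber is switched by some element, since otherwise the orbit of $D_j$ is an invariant system. We use the following result.

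\begin{theorem}[Chen--Li--Wu \cite{CLW}, Theorem 1.3]\label{t:CLW}
Let $X=\CP^2\# N\bCP$, $N\geq 2$, be a minimal symplectic $G$-manifold. Then either $H^2(X;\Z)^G$ has rank $1$, or $X$ is a symplectic $G$-conic bundle with $N=5$ or $N\geq 7$.
\end{theorem}

We first determine the homology class of an invariant system.

\begin{lemma}\label{l:class}
Let $X$ be a symplectic $G$-conic bundle with $s\geq 4$ singular fibers, each of which is switched by some element of $G$. Then any invariant system of topological $(-1)$-spheres consists of a single sphere $C$. Moreover $s\equiv 1\pmod 4$, and for one orientation of $C$,
$$
C=-K+\frac{s-9}{4}F.
$$
\end{lemma}

\begin{proof}
Put $\epsilon_j=D_j-\frac12F=\frac12(D_j-D_j')$. These classes have square $-1$, are mutually orthogonal, and form a basis of the orthogonal complement of $V=\Q K+\Q F$. Each $\epsilon_j$ is negated by some element of $G$, so $H_2(X;\Q)^G=V$. The orthogonal projection to $V$ is therefore the average over $G$.

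Let $C_1,\dots,C_m$ be one orbit of the system, oriented invariantly. The projection of $C_1$ to $V$ is $\frac1m\sum C_i$, which has square $-1/m$. Hence
\begin{equation}\label{e:norm}
\sum_{j=1}^s(C_1\cdot\epsilon_j)^2=1-\frac1m<1.
\end{equation}
If $C_1\cdot F$ were odd, every $C_1\cdot\epsilon_j$ would lie in $\frac12+\Z$, and the sum would be at least $s/4\geq1$. So $C_1\cdot F=2k$ is even, every $C_1\cdot\epsilon_j$ is an integer, and \eqref{e:norm} forces $m=1$ and $C_1\in V$. The integral class $C_1+kK$ lies in $V$ and is orthogonal to $F$, so $C_1=-kK+lF$ with $l\in\Z$. Now $-1=C_1^2=k(k(8-s)+4l)$ gives $k=\pm1$. We choose the orientation with $k=1$, and obtain $4l=s-9$. This applies to every sphere of the system. Two spheres in this class cannot be disjoint, so there is only one.
\end{proof}

The next lemma is familiar for holomorphic actions (cf. \cite{DI}, \S5, and \cite{B}; see also \cite{CLW}, Theorem 1.8). Let $Q\subset G$ be the subgroup which acts trivially on $B$. Note that each element of $G$ acts on the classes $\epsilon_j$ by a signed permutation.

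\begin{lemma}\label{l:switch}
Let $X$ be a symplectic $G$-conic bundle.
\begin{itemize}
\item[(1)] The signed permutation of any $h\in G$ has an even number of minus signs.
\item[(2)] If a singular fiber is switched by some element, then there is an involution $\tau\in Q$ for which one of the following holds.
\begin{itemize}
\item[(a)] The fiber is switched by $\tau$.
\item[(b)] The fiber is preserved by an element of order $4$, and $\tau$ preserves both components. Its fixed points on the fiber are the node, which is isolated in $X^\tau$, and one further point on each component, which lies on a curve in $X^\tau$.
\end{itemize}
\end{itemize}
\end{lemma}

\begin{proof}
(1) Choose an integral class $A$ with $A\cdot F=1$. After adding multiples of the $D_j$, we have $A\cdot\epsilon_j=-\frac12$ for all $j$. The class $hA-A$ is orthogonal to $K$ and $F$. Its product with $\epsilon_j$ is $1$ if $h^{-1}\epsilon_j$ carries a minus sign, and $0$ otherwise. So the number of minus signs is $-(hA-A)^2$, and this is even because $K$ is characteristic.

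(2) Let $h$ switch the fiber. After passing to an odd power, we may assume that its order is a power of $2$. Let $\tau$ be the involution in $\langle h\rangle$. At the node, $dh$ is complex linear and exchanges the tangent lines of the two components, so $dh^2$ is a scalar.

If $h=\tau$, then $d\tau$ has eigenvalues $1$ and $-1$, so a fixed curve of $\tau$ passes through the node. It is not a component of the fiber, since $\tau$ exchanges these. This is case (a).

Otherwise $\langle h\rangle$ contains an element of order $4$, and $\tau$ is a power of $h^2$, so $d\tau=-1$ at the node. Then $\tau$ acts on each component by a half-turn. The normal bundle has degree $-1$, so by Lemma \ref{l:weights}(3) the normal weight at the other pole is $0$. Thus a fixed curve crosses the component there. This is case (b).

In both cases $\tau$ fixes a $J$-holomorphic curve which has positive intersection with $F$. This curve meets every fiber, so $\tau\in Q$.
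\end{proof}

\begin{proposition}\label{p:conic}
Let $X=\CP^2\# N\bCP$, $N\geq2$, be a minimal symplectic $G$-manifold with an invariant system of topological $(-1)$-spheres. Then $G$ is cyclic, its order $n$ satisfies \eqref{e:nN}, and the system is a single sphere which is not locally flat.
\end{proposition}

\begin{proof}
The sum of the spheres is an invariant class of negative square, while $[\omega]$ is an invariant class of positive square. By Theorem \ref{t:CLW}, $X$ is a symplectic $G$-conic bundle with $s=4$ or $s\geq 6$. By Lemma \ref{l:class}, the system is a single sphere $C$ with $C\cdot F=2$, and $s\equiv1\pmod 4$. In particular $s\geq 9$.

\vspace{1.5mm}

{\it Step 1: $G$ is cyclic.} If a nontrivial element fixed $C$ pointwise, then $C$ would be an invariant symplectic $(-1)$-sphere. So $G$ acts effectively on $C$, and is isomorphic to a subgroup of $SO(3)$. The map $\pi|_C$ has degree $2$ and factors through $C\rightarrow C/Q$, which has degree $|Q|$. Thus $|Q|\leq 2$. By Lemma \ref{l:switch}(2), $Q=\{1,\tau\}$, and each singular fiber is of type (a) or (b) for this $\tau$. Since $\tau$ is central, $G$ is cyclic or dihedral.

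By Lemma \ref{l:switch}(1) applied to $\tau$, the number of fibers of type (a) is even. As $s$ is odd, the number of fibers of type (b) is odd. A cyclic or dihedral group has at most one cyclic subgroup of order $4$. So $G$ has exactly one, and it preserves every fiber of type (b). This subgroup acts nontrivially on $B$, so it preserves only two fibers. Hence there is exactly one fiber of type (b). Its image $b_0\in B$ is fixed by $G$, so $G/Q$ is cyclic and $G$ is abelian. An abelian finite subgroup of $SO(3)$ with an element of order $4$ is cyclic. We write $G=\langle g\rangle$, of order $n$, where $4\mid n$.

\vspace{1.5mm}

{\it Step 2: the congruences.} Since $\tau$ is an even power of $g$, it switches no fiber which is preserved by $g$. So the $s-1$ fibers of type (a) form free orbits of $G/Q$, say $k$ of them, and $s-1=kn/2$. Consider the signed permutation of $g$. Along each of these $k$ cycles the product of the signs is $-1$, because $g^{n/2}=\tau$ switches the fibers. The fiber over $b_0$ is switched by some element, hence by $g$, and it contributes one more minus sign. By Lemma \ref{l:switch}(1), $k$ is odd. Since $4$ divides $s-1$, it follows that $8\mid n$. Also $N=s+1=2+kn/2\geq10$. This proves \eqref{e:nN}.

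\vspace{1.5mm}

{\it Step 3: $C$ is not locally flat.} Let $\Sigma$ be the union of the curves in $X^\tau$. On a smooth fiber $\tau$ acts by a half-turn, since it is trivial on $B$ but not on $X$. So $\Sigma$ meets each smooth fiber transversely in two points. It meets the fiber of type (b) in two points, and each fiber of type (a) only in the node. Hence $\Sigma\cdot F=2$ and $\chi(\Sigma)=4-(s-1)$. As $\Sigma$ is $G$-invariant, its class is $-K+cF$ for some $c$. The adjunction formula gives $2c=\Sigma\cdot(\Sigma+K)=-\chi(\Sigma)=s-5$. Therefore
$$
C\cdot\Sigma=(8-s)+\frac{s-9}{2}+(s-5)=\frac{s-3}{2}\geq 3.
$$
On the other hand, $\tau$ has exactly two fixed points on $C$, so $C\cap\Sigma$ has at most two points. If $C$ were locally flat, Lemma \ref{l:flat} would give $|C\cdot\Sigma|\leq 2$.
\end{proof}

We now show that all the cases allowed by Proposition \ref{p:conic} occur.

\begin{proposition}\label{p:examples}
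Let $(n,N)$ satisfy \eqref{e:nN}. There is a holomorphic $\Z_n$-action on a rational surface diffeomorphic to $\CP^2\# N\bCP$ which is symplectically minimal for every invariant K\"ahler form, and which has an invariant piecewise linear $(-1)$-sphere.
\end{proposition}

\begin{proof}
Put $\ell=(N-2)/2$. By \eqref{e:nN}, $\ell$ is even, $\ell\geq 4$ and $\zeta^{2\ell}=-1$. Consider the two hypersurfaces in $\C\times\CP^2$
\begin{align*}
U&=\{(t,[x:y:z])\mid tz^2=x^2+2t^\ell xy-y^2\},\\
U_1&=\{(t_1,[x_1:y_1:z_1])\mid z_1^2=t_1^{\ell-1}x_1^2+2x_1y_1-t_1^{\ell+1}y_1^2\}.
\end{align*}
Over $t\neq 0$ they are identified by
$$
t_1=t^{-1},\qquad x_1=t^{\ell/2-1}x,\qquad y_1=t^{\ell/2}y,\qquad z_1=z.
$$
The result is a conic bundle $X$ inside a $\CP^2$-bundle over $\CP^1$. The fiber over $t_1=0$ is smooth, and the discriminant $t(1+t^{2\ell})$ on $U$ has simple zeros. So $X$ is a smooth projective rational surface with $s=2\ell+1=N-1$ singular fibers, each a pair of lines.

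Define
$$
g(t,[x:y:z])=(\zeta^2t,[\zeta x:-\zeta y:z]).
$$
Since $\zeta^{2\ell}=-1$, this map preserves $U$. It extends over $U_1$ as $(\zeta^{-2}t_1,[\zeta^{\ell-1}x_1:\zeta^{1-\ell}y_1:z_1])$. Its power $g^{n/2}$ is the involution $z\mapsto -z$, and $g$ has order $n$. The fiber $x^2=y^2$ over $t=0$ is switched by $g$. The fibers $tz^2=(x+t^\ell y)^2$ over $t^{2\ell}=-1$ are switched by $g^{n/2}$. Thus Lemma \ref{l:class} applies, for any invariant K\"ahler form.

The class of a symplectic $(-1)$-sphere has product $-1$ with $K$. It is represented by an effective divisor (cf. \cite{Mc}), so it has nonnegative product with $F$. By Lemma \ref{l:class}, a symplectic sphere in an invariant system would therefore have class $-K+\frac{s-9}4F$. But the product of this class with $K$ is $(s-7)/2\geq 1$. So the action is symplectically minimal.

Let $C$ be the invariant curve $y=0$. In $U$ it is the smooth curve $t=(x/z)^2$, a copy of $\C$. In $U_1$ it is the curve $(z_1/x_1)^2=t_1^{\ell-1}$, which has a single point over $t_1=0$. Since $\ell-1$ is odd, $C$ is near this point the cone on the $(2,\ell-1)$ torus knot. So $C$ is a piecewise linear sphere, and its arithmetic genus is $(\ell-2)/2$. Its class is invariant and $C\cdot F=2$, so $C=-K+cF$ for some $c$. By adjunction, $2c=C\cdot(C+K)=\ell-4$. Finally,
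$$
C^2=(8-s)+4c=(7-2\ell)+(2\ell-8)=-1. \qedhere
$$
\end{proof}

\section{Topological classification of $G$-Hirzebruch surfaces}

Let $G=\Z_n$ with a fixed generator $g$. We assume $n\geq 2$, the case $n=1$ being classical. For $F_r(a,b)$ we allow any $r\in\Z$ and use the notation of Section 2. The two disjoint invariant sections are $E_0,E_1$, with $E_0^2=-r$ and $E_1^2=r$. The six types of orientation-preserving equivariant diffeomorphisms in \cite{C}, \S5, change the triple $(a,b,r)$ as follows.
\begin{itemize}
\item[$c_1$:] $(a,b,r)\mapsto(-a,-b,r)$. This reverses the orientations of sections and fibers.
\item[$c_2$:] $(a,b,r)\mapsto(-a,b+ra,r)$. This exchanges $F_0$ and $F_1$.
\item[$c_3$:] $(a,b,r)\mapsto(a,-b,-r)$. This exchanges $E_0$ and $E_1$.
\item[$c_4$:] $(a,b,0)\mapsto(b,a,0)$. This exchanges the two rulings.
\end{itemize}
The last two types require $a$ to be a unit of $\Z_n$. We state them for the generator with $a=1$.
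\begin{itemize}
\item[$c_5$:] $(1,b,r)\mapsto(1,b,r')$, where $r'\equiv r\pmod{2n}$.
\item[$c_6$:] $(1,b,r)\mapsto(1,b,r')$, where $r'\equiv-r-2b\pmod{2n}$.
\end{itemize}
We write $X\sim X'$ if two $G$-Hirzebruch surfaces are related by a sequence of these.

\begin{lemma}\label{l:S}
If $S(r,b)=S(r',b')$, then $F_r(1,b)\sim F_{r'}(1,b')$.
\end{lemma}

\begin{proof}
Up to $c_5$, the surface $F_r(1,b)$ is determined by the pair $(u,v)=(r,r+2b)\in\Z_{2n}^2$. The moves $c_3$, $c_1c_2$ and $c_6$ send this pair to $(-u,-v)$, $(u,-v)$ and $(-v,-u)$ respectively. These generate all signed permutations of the pair.
\end{proof}

In the rest of this section $X=F_r(a,b)$, $X'=F_{r'}(a',b')$, and $f:X\rightarrow X'$ is an orientation-preserving equivariant homeomorphism. When $X$ or $X'$ is replaced by an equivalent surface, we compose $f$ with the corresponding diffeomorphism.

\begin{lemma}\label{l:cases}
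We have $X\sim X'$ in each of the following cases.
\begin{itemize}
\item[(1)] $f$ maps one of $E_0,E_1$ onto one of $E_0',E_1'$.
\item[(2)] $f_*F=\pm F'$.
\item[(3)] $r=0$.
\item[(4)] $a$ is not a unit.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Using $c_3$ and $c_1$, we arrange that $f$ maps $E_0$ onto $E_0'$ preserving orientation. Then $r=r'$. If $a=0$, then $E_0$ is fixed pointwise, so $a'=0$. Otherwise we use $c_2$ to arrange that $f(x_{i0})=x_{i0}'$ for $i=0,1$, and \eqref{e:table} gives $a=a'$. In both cases $f(x_{00})$ and $x_{00}'$ lie in the same component of the fixed-point set. The weights of $\cO(E_0)$ show that $b=E_0\cdot\delta(x_{00},q)$ for every fixed point $q\notin E_0$, and similarly in $X'$. Hence $b=b'$.

(2) By $c_1$ we may assume $f_*F=F'$. Lemma \ref{l:delta} gives $a'=\pm a$, and by $c_2$ we may assume $a'=a$. If $a$ is not a unit, some $h\neq1$ acts trivially on both bases. Its fixed-point sets are $E_0\sqcup E_1$ and $E_0'\sqcup E_1'$, so (1) applies. If $a$ is a unit, we change the generator so that $a=1$. Then $S(r,b)=S(r',b')$ by Lemma \ref{l:delta} and the naturality of $\delta$, and Lemma \ref{l:S} applies.

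(3) The primitive classes of square zero in $X$ are, up to sign, the fiber classes of the two rulings. So (2) applies, after $c_4$ if necessary.

(4) Some $h\neq 1$ has fixed-point set $E_0\sqcup E_1$ in $X$. If $h$ acts trivially on the base of $X'$, then (1) applies. Otherwise its fixed-point set in $X'$ lies in two fibers. Then $f(E_0)$ is a fiber, so $r=0$ and (3) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:class}]
Suppose that $X\not\sim X'$. Then none of the cases of Lemma \ref{l:cases} occurs, for $f$ or for $f^{-1}$, even after the surfaces are replaced by equivalent ones. In particular $a$ and $a'$ are units, and we choose the generator so that $a=1$. Also $0\notin S(r,b)$, since otherwise $c_5$ and $c_6$ would lead to $r=0$.

Let $n=2$. Then $S(r,b)$ is $\{2\}$ if $r$ is even and $\{1,3\}$ if $r$ is odd, and the same holds for $X'$. Since $r\equiv r'\pmod 2$, Lemma \ref{l:S} gives a contradiction. So $n>2$.

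Up to sign, $X$ has exactly one primitive class of square zero besides $F$. It is $F^\vee=E_0+\frac r2F$ if $r$ is even, and $F^\vee=2E_0+rF$ if $r$ is odd. If $A\cdot F=1$, then $A\cdot F^\vee$ equals $A^2/2$ in the first case and $A^2$ in the second. Since case (2) of Lemma \ref{l:cases} does not occur, $f_*F^\vee=\pm F'$. By \eqref{e:table} for $X'$, the weights of $L_{F^\vee}$ therefore take exactly two values, which differ by $\pm a'$.

Consider the four numbers $F^\vee\cdot\delta(x_{0i},x_{1j})\in\Z_n$. By Lemma \ref{l:delta} they are $\pm\frac r2,\pm(\frac r2+b)$ if $r$ is even, and $\pm r,\pm(r+2b)$ if $r$ is odd. If none of them vanished, one of the two weights would be taken at $x_{00},x_{01}$ and the other at $x_{10},x_{11}$. The four numbers would then equal one and the same unit. This is impossible, since they occur in opposite pairs and $n>2$. So one of them vanishes. If $r$ is even, this means that $0\in S(r,b)$, which has been excluded. Hence $r$ is odd, $n$ is odd, and $n\in S(r,b)$.

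Using $c_5$ and $c_6$ we may now assume $X=F_n(1,b)$. By \eqref{e:table}, the values of $F^\vee\cdot\delta$ are $0$ and $\pm2b$, so $a'=\pm2b$. The same argument with $X$ and $X'$ exchanged allows us to assume $X'=F_n(a',b')$, and gives $2b'=\pm1$.

At each fixed point, the real tangent representation has rotation numbers $\pm1,\pm b$ in $X$, and $\pm a',\pm b'$ in $X'$. For smooth actions of groups of odd order, tangent representations at fixed points are invariant under equivariant homeomorphisms (Hsiang--Pardon \cite{HP}, Madsen--Rothenberg \cite{MR}). So $a'=\pm1$ or $b'=\pm1$. In the second case $2\equiv\pm1\pmod n$, so $n=3$, and again $a'=\pm1$. It follows that $2b=\pm1=\pm2b'$, and hence $X'=F_n(\pm1,\pm b)$. These four surfaces are related by $c_1$ and $c_2$. Thus $X\sim X'$, a contradiction.
\end{proof}

\begin{remark}
For $n=4$, the surfaces $F_1(1,3)$ and $F_5(1,3)$ are distinguished smoothly in \cite{C}, Remark 5.4, by means of $J$-holomorphic curves. Their sets $S(r,b)\subset\Z_8$ are $\{\pm1\}$ and $\{\pm3\}$, and by Theorem \ref{t:class} they are distinct topologically as well.
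\end{remark}

\section{Comparison of $G$-minimality in the various categories}

It remains to consider irrational ruled manifolds. The first part of the next proof is the minimal area argument of Pinsonnault \cite{P}, which is applied to rational $G$-surfaces in \cite{CLW}. For more on finite symplectic actions on these manifolds, see Lindsay and Zhang \cite{LZ}.

\begin{proposition}\label{p:ruled}
Let $X$ be an irrational ruled symplectic $G$-manifold with an invariant system of topological $(-1)$-spheres. Then for every invariant compatible $J$ there is an invariant system of $J$-holomorphic $(-1)$-spheres.
\end{proposition}

\begin{proof}
By \cite{LL,Mc}, $X$ is a symplectic blowup of a symplectic $\s^2$-bundle over a surface of positive genus. Let $F$ be the fiber class and $D_1,\dots,D_s$ the classes of the exceptional spheres. The base is aspherical, so the classes represented by continuous maps of spheres form the negative semidefinite lattice $\Lambda$ spanned by $F,D_1,\dots,D_s$. In particular $s\geq1$. The group $G$ preserves $\Lambda$ and $K$. Hence it fixes $F$ and permutes
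$$
\E=\{e\in\Lambda\mid e^2=K\cdot e=-1\}=\{D_j,\ F-D_j\mid 1\leq j\leq s\}.
$$
Two distinct classes in $\E$ are orthogonal unless their sum is $F$. Each class in $\E$ is represented by a symplectic $(-1)$-sphere, and therefore by a union of $J$-holomorphic spheres with positive multiplicities (cf. \cite{LL,Mc}).

Let $e\in\E$ have minimal area, so that $\omega(e)\leq\omega(F)/2$. Some simple component $\Gamma$ of its $J$-holomorphic representative has $K\cdot\Gamma<0$. By the adjunction inequality, $\Gamma^2\geq-1$. If $\Gamma^2=0$, then $\Gamma$ is a positive multiple of $F$, and its area is too large. So $\Gamma^2=K\cdot\Gamma=-1$ and $\Gamma$ is embedded. By minimality of the area, $\Gamma=e$. Thus every class of minimal area in $\E$ is represented by an embedded $J$-holomorphic sphere, which is unique by positivity of intersections.

Suppose that there is no invariant system of $J$-holomorphic $(-1)$-spheres. Then the orbit of any class $e$ of minimal area contains $F-e$, since otherwise the spheres in this orbit are disjoint. So the minimal area is $\omega(F)/2$, and consequently every class in $\E$ has minimal area. It follows that the orbit of each $D_j$ contains $F-D_j$, so that the average of $D_j$ over $G$ is $F/2$. Hence every invariant class in $\Lambda$ is a multiple of $F$. But the sum of the given topological spheres is an invariant class in $\Lambda$ of negative square, a contradiction.
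\end{proof}

\begin{proof}[Proof of Theorem \ref{t:wild}]
Let $X$ be rational or ruled, minimal as a symplectic $G$-manifold, and have an invariant system of topological $(-1)$-spheres. By Proposition \ref{p:ruled}, $X$ is rational. It is not $\CP^2$ or $\s^2\times\s^2$, which have no class of square $-1$. In $\CP^2\#\bCP$ an invariant system is a single sphere, of class $\pm e_1$, so this manifold is excluded by Theorem \ref{t:F1}. Now Proposition \ref{p:conic} applies. The converse is Proposition \ref{p:examples}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The spheres of an invariant system are smooth if they are symplectic, locally linear if they are smooth, and locally flat if they are locally linear. For rational or ruled $X$ the theorem therefore follows from Theorem \ref{t:wild}. If $X$ is neither rational nor ruled and is minimal as a symplectic $G$-manifold, then by \cite{C}, Theorem 1.0, it contains no smooth $(-1)$-sphere at all.
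\end{proof}

\begin{proof}[Proof of Corollary \ref{c:kahler}]
Fix an invariant K\"ahler form. If $X$ is neither rational nor ruled, it contains no smooth $(-1)$-sphere, by the complex case of \cite{C}, Theorem 1.0. If $X$ is irrational ruled, it is minimal as a smooth $G$-manifold by Proposition \ref{p:ruled}, applied to the given complex structure. A minimal complex rational $G$-surface with $b_2\geq 3$ is minimal as a symplectic $G$-manifold by \cite{CLW}, Theorem 1.10(2), and hence as a smooth $G$-manifold by Theorem \ref{t:main}.

Among the remaining surfaces, only the $F_r$ with $r$ odd have a class of square $-1$, and $F_1$ is never a minimal complex $G$-surface. For odd $r\geq3$ and $G\neq 1$, the assertion is Proposition \ref{p:criterion}. For $G=1$, condition \eqref{e:star} holds with $n=1$, and $F_r$ is diffeomorphic to $\CP^2\#\bCP$.
\end{proof}

\end{document}
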